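\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Order of the Minimum Density of a Vertex Identifying Code\\ for Every Infinite Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices is an $(r,\le\ell)$-identifying code if any two distinct sets of at most $\ell$ vertices have different sets of codewords within distance $r$. The order of growth of the minimum density of such a code, as a function of $r$, has been studied one grid at a time. We determine it for every periodic graph, in every dimension and for every $\ell$. The elementary counting bound is always sharp up to a constant factor, and along residue classes of $r$ the minimum density has order $r^{-k}$ for a computable integer $k$. For the lattice $\Z^d$ with $d\ge2$ and $r\ge2$, a code exists exactly when $\ell\le d$, and the minimum density has order $r^{\ell-d}$. For $\ell=1$ and large $r$ we also show that its ratio to the counting bound lies between constant multiples of $\sqrt d$ and $d\log d$, which replaces a gap exponential in $d$ by a polynomial one.
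\end{abstract}

\section{Introduction}

Identifying codes were proposed by Karpovsky, Chakrabarty and Levitin \cite{KCL} as a model for locating faults in a network of processors. Some processors carry detectors, and a detector raises an alarm when there is a fault within distance $r$ of it. The set of alarms should reveal the set of faults, provided there are at most $\ell$ of them. A designer would like to know how many detectors are saved by increasing their range, and how the saving depends on the network and on $\ell$.

For a set $X$ of vertices, let $B_r(X)$ be the set of vertices within distance $r$ of some member of $X$. In particular $B_r(\emptyset)=\emptyset$.

\begin{definition}
A set $D\subseteq V(G)$ is an {\bf $(r,\le\ell)$-identifying code} if $B_r(X)\cap D\ne B_r(Y)\cap D$ for all distinct $X,Y\subseteq V(G)$ with $|X|,|Y|\le\ell$.
\end{definition}

\begin{definition}
A {\bf grid of dimension $d\ge1$} is a connected, locally finite graph with vertex set $\Z^d\times F$, where $F$ is finite, whose edge set is invariant under translation by $\Z^d$.
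\end{definition}

The hexagonal, square, triangular and king grids are examples, as are all Archimedean tilings, all connected crystal nets, and the lattice $\Z^d$ with its nearest-neighbor edges. The density of a set $D$ is
\[
\limsup_{N\to\infty}\frac{|D\cap([-N,N]^d\times F)|}{(2N+1)^d|F|},
\]
and $\sigma_{r,\ell}(G)$ is the infimum of the densities of the $(r,\le\ell)$-identifying codes of $G$.

For $r=\ell=1$, attention has centered on the hexagonal grid $G_H$. In 2000, Cohen et al.\ \cite{CHLZ} proved $16/39\le\sigma_{1,1}(G_H)\le3/7$. The lower bound was raised to $12/29$ by Cranston and Yu \cite{CrY}, to $5/12$ by Cukierman and Yu \cite{CuY}, and to $23/55$ by Stolee \cite{Sto}. Salo and T\"orm\"a \cite{ST} lowered the upper bound to $53/126$.

For general $r$, each grid has needed its own construction. In 2001, Charon et al.\ \cite{CHHL1} gave bounds showing $\sigma_{r,1}=\Theta(1/r)$ for the square, triangular and hexagonal grids, and they later found the exact value for the king grid \cite{CHHL2}. Honkala and Laihonen \cite{HL} showed that two faults behave quite differently: as $r\to\infty$, $\sigma_{r,2}$ tends to $1/8$ in the square grid but to $0$ in the triangular grid. In 2011, Stanton \cite{Sta} proved $\sigma_{r,1}(\Z^d)=\Theta(r^{1-d})$ for fixed $d$, with upper and lower constants that differ by a factor exponential in $d$. See \cite{HJL} for a survey.

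We show that one principle governs all of these orders of magnitude. Let
\begin{equation}
\Delta_r(X,Y)=B_r(X)\,\triangle\,B_r(Y),\qquad m_{r,\ell}(G)=\min|\Delta_r(X,Y)|,
\end{equation}
where the minimum is over distinct $X,Y$ of size at most $\ell$. A code is precisely a set that meets every $\Delta_r(X,Y)$. So a code exists if and only if $m_{r,\ell}\ge1$, and counting gives a lower bound of order $1/m_{r,\ell}$ on its density. A random construction loses a factor of order $\log r$ against this bound. Our main result is that the loss is never necessary.

\begin{theorem}\label{main}
Let $G$ be a grid of dimension $d$, and let $\ell\ge1$.
\begin{itemize}
\item[(i)] There is a constant $C$ such that, for every $r\ge1$ for which an $(r,\le\ell)$-identifying code exists,
\[
\frac1{|F|\,m_{r,\ell}(G)}\le\sigma_{r,\ell}(G)\le\frac{C}{m_{r,\ell}(G)}.
\]
\item[(ii)] There is an integer $q\ge1$ with the following property. In each residue class of $r$ modulo $q$, either no code exists for large $r$, or codes exist for all large $r$ and $\sigma_{r,\ell}(G)=\Theta(r^{-k})$ for an integer $k$ with $0\le k\le d-1$. The modulus, the alternative that holds, and the exponent can be computed from $G$ and $\ell$.
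\end{itemize}
\end{theorem}

For the lattices $\Z^d$ we find the exponent in all cases. Each additional fault costs a factor of $r$, until identification becomes impossible. The cases $\ell=1$ and $d=\ell=2$ are the orders found in \cite{Sta} and \cite{HL}.

\begin{theorem}\label{lattice}
Let $d\ge2$. If $1\le\ell\le d$, then $\Z^d$ has an $(r,\le\ell)$-identifying code for every $r\ge1$, and
\[
\sigma_{r,\ell}(\Z^d)=\Theta\bigl(r^{\ell-d}\bigr)\qquad(r\to\infty).
\]
If $\ell>d$ and $r\ge2$, then there is no such code.
\end{theorem}

The constant in Theorem \ref{main} must depend on the grid. Our last result shows that for $\Z^d$ and a single fault it grows with the dimension, but only polynomially.

\begin{theorem}\label{dimension}
Let $d\ge2$, and let $b$ be the number of vertices in a ball of radius $r$ in $\Z^{d-1}$. Then
\[
\frac{\sqrt d}{35\,b}\le\sigma_{r,1}(\Z^d)\le\frac{d\,(32\ln d+75)}{b},
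\]
where the upper bound holds for all $r\ge1$ and the lower bound for all $r\ge d^2$.
\end{theorem}

Here $2b=|\Delta_r(\{0\},\{e_d\})|$, and $b\sim(2r)^{d-1}/(d-1)!$ as $r\to\infty$. These theorems concern orders of magnitude. They do not determine the leading constants for the planar grids, and they do not narrow the interval known for $\sigma_{1,1}(G_H)$.

Section \ref{sketch} outlines the arguments. Section \ref{general} collects basic properties of grids, and Section \ref{terminology} fixes terminology. The lemmas are stated in Section \ref{lemmas}, the theorems are derived from them in Section \ref{proofs}, and the lemmas are proved in Section \ref{deferred}.

\section{Sketch of the Proof}\label{sketch}

To prove Theorem \ref{main}, we need a set of density $O(1/m)$ that meets every $\Delta_r(X,Y)$, given only that each of these sets has at least $m$ points. The sets have many shapes, because the vertices of $X$ and $Y$ move independently. For arbitrary convex shapes, the analogous question is Danzer's problem. What helps here is that all the shapes are described by finitely many linear forms. This follows from Parikh's theorem (Proposition \ref{definable}), and it is the kind of structure that makes the growth of a periodic graph quasi-polynomial \cite{NSMN}.

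We show that each such set contains a box that holds a fixed fraction of its points and whose edge directions come from a fixed finite list (Lemma \ref{box}). The directions are found in the manner of Graver's test sets \cite{Gra}. For each choice of directions, a scaled copy of Halton's point set \cite{Hal} meets all large boxes, whatever their proportions (Lemma \ref{halton}); this property of Halton's set was observed by Rote and Tichy \cite{RT}. The union of finitely many such sets is the code.

For Theorem \ref{lattice} it remains to estimate $m_{r,\ell}(\Z^d)$. We show that one ball of $X$ or $Y$ always has a face of codimension $\ell$ that the balls of the other set miss entirely. The face is found by rounding a vertex of a polytope (Lemma \ref{expose}), an idea due to Beck and Fiala \cite{BF}.

The codes for Theorem \ref{dimension} are unions of parallel lines, as in \cite{Sta}. We place the lines at random in a periodic pattern, as Rogers \cite{Rog} did for coverings, and Lemma \ref{span} shows that $O(d\log d)$ lines near each vertex are enough. The lower bound is an entropy argument of the kind used by Erd\H os and R\'enyi \cite{ER} for coin weighing.

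\section{General Structural Properties}\label{general}

Fix a grid $G$ and an integer $\ell\ge1$, and write $m_r=m_{r,\ell}(G)$. An edge changes the $\Z^d$-coordinate by a bounded amount. Hence a ball of radius $r\ge1$ has $O(r^d)$ vertices, and $O(r)$ of them lie on any one line.

\begin{proposition}\label{count}
Every $(r,\le\ell)$-identifying code has density at least $1/(|F|m_r)$.
\end{proposition}

\begin{proof}
Let $\Delta=\Delta_r(X,Y)$ have $m_r$ vertices. The code meets each translate $\Delta+z$ with $z\in[-N,N]^d$, and a vertex lies in at most $m_r$ of these translates. So there are at least $(2N+1)^d/m_r$ codewords within a bounded distance of $[-N,N]^d\times F$.
\end{proof}

\begin{proposition}\label{sum}
We have $\sum_{r=1}^Rm_r=O(R^d)$.
\end{proposition}

\begin{proof}
Let $uv$ be an edge. Every vertex of $\Delta_r(\{u\},\{v\})$ is at distance $r$ or $r+1$ from $u$. The sum is therefore at most $2|B_{R+1}(\{u\})|$.
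\end{proof}

\begin{definition}
A subset of $\Z^j$ is {\bf definable} if it is described by a first-order formula in the structure $(\Z,0,1,+,<)$. A function is definable if its graph is.
\end{definition}

We use the following standard facts.
\begin{itemize}
\item[(P1)] Every formula is equivalent to a Boolean combination of linear inequalities and linear congruences with integer coefficients and fixed moduli \cite{Pre}.
\item[(P2)] The definable sets are exactly the semilinear sets, that is, the finite unions of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_j$ \cite{GS}. Consequently, for a definable partial function from $\mathbb N$ to $\mathbb N$ there is a modulus $q$ such that, on each residue class, the function is eventually undefined or eventually affine.
\item[(P3)] The set of vectors that count the letters in the words of a regular language is semilinear \cite{Par}.
\end{itemize}
All three are effective.

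\begin{proposition}\label{definable}
For $f,f'\in F$, the set $\{(x,y,r):\dist((x,f),(y,f'))\le r\}$ is definable.
\end{proposition}

\begin{proof}
There are finitely many translation classes of directed edges. Regard them as letters. The words that describe walks from $(0,f)$ to $\Z^d\times\{f'\}$ form a regular language, recognized by an automaton with state set $F$. The length and the displacement of a walk are linear functions of its letter counts. By (P3) and (P2), the set of pairs (displacement, length) is definable. The proposition follows by asking for such a pair with displacement $y-x$ and length at most $r$.
\end{proof}

\section{Terminology and Notations}\label{terminology}

We write $\|x\|=\sum_i|x_i|$, so that $\|x-y\|$ is the distance in the lattice $\Z^d$, and $e_1,\dots,e_d$ for the unit vectors. A subset of $\Z^d$ is {\bf periodic} if it is invariant under a subgroup of finite index.

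\begin{definition}
A {\bf definable family} in $\Z^d$ is a family of sets $S_t=\{x:(x,t)\in S\}$, where $S\subseteq\Z^d\times\Z^j$ is definable and $t\in\Z^j$. For $\Delta\subseteq\Z^d\times F$, the {\bf layers} of $\Delta$ are the sets $\{x:(x,f)\in\Delta\}$ with $f\in F$.
\end{definition}

\begin{definition}
A {\bf frame} is a linearly independent $d$-tuple $(g_1,\dots,g_d)$ of vectors in $\Z^d$. If $\cB$ is a set of frames, a {\bf $\cB$-box} is a set
\[
\{x_0+h_1g_1+\dots+h_dg_d:\ h_i\in\Z,\ 0\le h_i<s_i\}
\]
with $x_0\in\Z^d$ and $(g_1,\dots,g_d)\in\cB$. The positive integers $s_1,\dots,s_d$ are its {\bf sides}. A box with frame $(e_1,\dots,e_d)$ is {\bf standard}.
\end{definition}

\begin{definition}
Let $W$ be a finite set of nonzero vectors in $\Z^d$. A set $Z\subseteq\{1,\dots,d\}$ {\bf exposes} $W$ if there are signs $\varepsilon_i\in\{-1,1\}$, for $i\notin Z$, such that
\begin{equation}\label{exposeeq}
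\sum_{i\in Z}|w_i|-\sum_{i\notin Z}\varepsilon_iw_i>0\qquad\text{for every }w\in W.
\end{equation}
\end{definition}

If $Z$ exposes $W$, then so does every superset of $Z$.

\section{Structural Lemmas}\label{lemmas}

The first two lemmas serve Theorem \ref{main}, the third serves Theorem \ref{lattice}, and the last two serve Theorem \ref{dimension}. All five are proved in Section \ref{deferred}.

\begin{lemma}\label{box}
For every definable family in $\Z^d$ there are a finite set $\cB$ of frames and a constant $c>0$ such that every finite nonempty member $S_t$ contains a $\cB$-box with at least $c|S_t|$ points. The set $\cB$ can be computed from a formula for the family.
\end{lemma}

\begin{lemma}\label{halton}
There is a constant $C_d$ such that, for every real $V>0$, some periodic set $H_V\subseteq\Z^d$ of density at most $C_d/V$ meets every standard box with at least $V$ points.
\end{lemma}

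\begin{lemma}\label{expose}
Every finite set $W$ of nonzero vectors in $\Z^d$ is exposed by a set of at most $|W|$ coordinates. If $W\neq\emptyset$, then at most $|W|-1$ coordinates suffice in each of the following cases:
\begin{itemize}
\item[(a)] the origin is not in the convex hull of $W$;
\item[(b)] some member of $W$ is in the convex hull of the others.
\end{itemize}
\end{lemma}

\begin{lemma}\label{span}
Let $\xi_1,\dots,\xi_T$ be independent random vectors in $\R^n$. Suppose each is uniform on $\{-1,1\}^n$ with probability $\theta$, and is zero otherwise. Then the probability that some $w\ne0$ satisfies $\xi_j\cdot w\le0$ for all $j$ is less than $21^ne^{-T\theta/8}$.
\end{lemma}

\begin{lemma}\label{entropy}
Let $d\ge2$ and $r\ge d^2$, and let $b$ be as in Theorem \ref{dimension}. Let $v$ be uniform on $\{0,1\}^d$. For $x\in\Z^d$, let $\eta(x)$ be the entropy, in bits, of the indicator of the event $\|x-v\|\le r$. Then $\sum_x\eta(x)\le35\,b\sqrt d$.
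\end{lemma}

\section{Proofs of Theorems \ref{main}, \ref{lattice} and \ref{dimension}}\label{proofs}

We begin with Theorem \ref{main}. Fix the sizes of $X$ and $Y$, the $F$-coordinates of their members, and the index $f$ of a layer. By Proposition \ref{definable}, the corresponding layers of the sets $\Delta_r(X,Y)$ belong to one definable family, whose parameters are $r$ and the $\Z^d$-coordinates of the members of $X$ and $Y$. There are finitely many such families. Apply Lemma \ref{box} to each of them, and note that some layer holds at least a $1/|F|$ fraction of $\Delta_r(X,Y)$. We obtain a finite set $\cB$ of frames and a constant $c>0$, both independent of $r$, such that
\begin{equation}\label{key}
\text{every nonempty $\Delta_r(X,Y)$ has a layer containing a $\cB$-box with at least $c|\Delta_r(X,Y)|$ points.}
\end{equation}

\begin{claim}\label{upper}
If $m_r\ge1$, then there is an $(r,\le\ell)$-identifying code of density at most $|\cB|C_d/(c\,m_r)$.
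\end{claim}

\begin{proof}
Let $V=c\,m_r$, and take $H_V$ from Lemma \ref{halton}. For each frame $g=(g_1,\dots,g_d)\in\cB$, choose a set $R_g$ of representatives for the cosets of $\Z g_1+\dots+\Z g_d$ in $\Z^d$, and put
\[
D_g=\Bigl\{\rho+\sum_ih_ig_i:\ \rho\in R_g,\ h\in H_V\Bigr\}.
\]
This set is periodic and has the same density as $H_V$. A box with frame $g$ lies in a single coset, and in the coordinates $h$ it is a standard box. So $D_g$ meets every box with frame $g$ and at least $V$ points. By \eqref{key}, the set $\bigl(\bigcup_gD_g\bigr)\times F$ meets $\Delta_r(X,Y)$ for all distinct $X,Y$ of size at most $\ell$.
\end{proof}

Claim \ref{upper} and Proposition \ref{count} prove part (i). Part (ii) now follows from the next claim.

\begin{claim}\label{exponent}
There is a modulus $q$ such that, on each residue class, either $m_r=0$ for all large $r$, or $m_r=\Theta(r^k)$ for an integer $k$ with $0\le k\le d-1$. These data are computable.
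\end{claim}

\begin{proof}
Suppose $m_r\ge1$ and $1\le j\le d$. Let $\omega_j(r)$ be the largest $s$ with the following property: for all distinct $X,Y$ of size at most $\ell$, some layer of $\Delta_r(X,Y)$ contains a $\cB$-box in which at least $j$ sides are at least $s$. Since $\Delta_r(X,Y)$ lies in a union of at most $2\ell$ balls, every side of such a box is $O(r)$. Thus $1\le\omega_d(r)\le\dots\le\omega_1(r)=O(r)$.

The set $\cB$ is finite, so the condition $m_r\ge1$ and the functions $\omega_j$ are definable. By (P2), there is a modulus $q$ such that on each residue class either $m_r=0$ eventually, or all the $\omega_j$ are eventually affine. Consider a class of the second kind. Let $k$ be the number of functions $\omega_j$ that are unbounded on it. Then $\omega_1,\dots,\omega_k$ are $\Theta(r)$, and the others are bounded.

If $k\ge1$, every $\Delta_r(X,Y)$ has at least $\omega_k(r)^k$ points. So $m_r=\Omega(r^k)$, and this also holds when $k=0$. Proposition \ref{sum} now excludes $k=d$. By the definition of $\omega_{k+1}$, for each $r$ there is a pair $X,Y$ such that every $\cB$-box in a layer of $\Delta_r(X,Y)$ has at most $k$ sides greater than $\omega_{k+1}(r)$. Each of these boxes has $O(r^k)$ points, so \eqref{key} gives $|\Delta_r(X,Y)|=O(r^k)$. Hence $m_r=\Theta(r^k)$. Every step is effective.
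\end{proof}

We turn to Theorem \ref{lattice}. By Theorem \ref{main}(i), it follows from Claims \ref{large} and \ref{small}.

\begin{claim}\label{large}
If $1\le\ell\le d$ and $r\ge1$, then $m_{r,\ell}(\Z^d)\ge\binom{r+d-\ell}{d-\ell}$.
\end{claim}

\begin{proof}
Let $X\ne Y$ have size at most $\ell$. We first show that, after exchanging $X$ and $Y$ if necessary, there is $y\in Y\setminus X$ such that $W=X-y$ is exposed by at most $\ell-1$ coordinates.

If one of the sets has fewer than $\ell$ members, we may assume $|X|\le|Y|$. Then $Y\setminus X\neq\emptyset$, and the first statement of Lemma \ref{expose} applies. Now let $|X|=|Y|=\ell$. If one of the sets, say $X$, has a member in the convex hull of its other members, then Lemma \ref{expose}(b) applies to any $y\in Y\setminus X$. Otherwise $X$ and $Y$ are the vertex sets of two different polytopes. In that case one of them, say $Y$, has a member $y$ outside the convex hull of the other, and Lemma \ref{expose}(a) applies.

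Enlarge the exposing set $Z$ to exactly $\ell-1$ coordinates. Consider the points
\[
z=y+\sum_{i\notin Z}n_i\varepsilon_ie_i,\qquad n_i\in\Z,\quad n_i\ge0,\quad\sum_{i\notin Z}n_i=r.
\]
There are $\binom{r+d-\ell}{d-\ell}$ of them, and all lie in $B_r(Y)$. For $x\in X$ and $w=x-y$, inequality \eqref{exposeeq} gives
\[
\|z-x\|=\sum_{i\in Z}|w_i|+\sum_{i\notin Z}|n_i-\varepsilon_iw_i|\ge r+\sum_{i\in Z}|w_i|-\sum_{i\notin Z}\varepsilon_iw_i>r.
\]
So none of them lies in $B_r(X)$.
\end{proof}

\begin{claim}\label{small}
Let $d\ge2$. If $\ell\le d$, then $m_{r,\ell}(\Z^d)=O(r^{d-\ell})$. If $\ell>d$ and $r\ge2$, then $m_{r,\ell}(\Z^d)=0$.
\end{claim}

\begin{proof}
For $\ell=1$, take $X=\{0\}$ and $Y=\{e_d\}$. Then $|\Delta_r(X,Y)|=2b=O(r^{d-1})$.

For $\ell=2$, take $X=\{\pm e_1\}$ and $Y=\{\pm e_2\}$. The distance from $z$ to $\{\pm e_i\}$ is $\|z\|-1$ if $z_i\ne0$, and $\|z\|+1$ otherwise. So every $z\in\Delta_r(X,Y)$ has $z_1z_2=0$ and $\|z\|\in\{r,r+1\}$. There are $O(r^{d-2})$ such points.

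For $\ell\ge3$, let $j=\min\{\ell-1,d\}\ge2$, and take
\[
X=\{e_1-e_2,\ e_2-e_3,\ \dots,\ e_j-e_1\},\qquad Y=X\cup\{0\}.
\]
Read indices modulo $j$. If $z_i>0$ or $z_{i+1}<0$, then $\|z-(e_i-e_{i+1})\|\le\|z\|$. Therefore every $z\in\Delta_r(X,Y)$ has $z_1=\dots=z_j=0$. Such a point is at distance $\|z\|+2$ from $X$, so $\|z\|\in\{r-1,r\}$. If $\ell\le d$, there are $O(r^{d-j-1})=O(r^{d-\ell})$ such points. If $\ell>d$, then $j=d$, and there are none when $r\ge2$.
\end{proof}

Theorem \ref{dimension} consists of the last two claims.

\begin{claim}
For $d\ge2$ and $r\ge1$, we have $\sigma_{r,1}(\Z^d)\le d(32\ln d+75)/b$.
\end{claim}

\begin{proof}
Let $n=d-1$, $h=\lceil r/(2n^2)\rceil$ and $P=(4n^2+1)h$. Then $P\ge2r+1$, and so $b\le P^n$. Partition $\Z^n$ into {\bf cells}, the translates of $\{0,\dots,h-1\}^n$ by $h\Z^n$. There are $(4n^2+1)^n$ cells modulo $P\Z^n$. Say that $y\in\Z^n$ {\bf sees} a cell $Q$ with sign $\varepsilon\in\{-1,1\}^n$ if, for every $u\in Q$,
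\[
\|u-y\|\le r\qquad\text{and}\qquad\varepsilon_i(u_i-y_i)\ge0\ \text{ for all }i.
\]

We count the points that see a given cell $Q$. They are distinct modulo $P\Z^n$, because $P\ge2r+1$. If $h=1$, there are $b$ of them. If one of them is chosen uniformly, and any undetermined coordinates of its sign are chosen at random, then its sign is uniform on $\{-1,1\}^n$. If $h\ge2$, each point sees $Q$ with at most one sign. Each sign then occurs for exactly $\binom{r'+n}{n}$ points, where $r'=r-n(h-1)\ge r(1-\frac1{2n})$. In this case the total is
\[
2^n\binom{r'+n}{n}\ge\Bigl(1-\frac1{2n}\Bigr)^n2^n\binom{r+n}{n}\ge\frac b2.
\]
In both cases, a uniformly random class modulo $P\Z^n$ contains a point that sees $Q$ with some probability $\theta\ge b/(2P^n)$, and the resulting sign is uniform.

Let $\lambda=8n\ln\bigl(21(4n^2+1)\bigr)$ and $T=\lceil\lambda/\theta\rceil$. Choose $T$ classes independently and uniformly, and let $L\subseteq\Z^n$ be their union. By Lemma \ref{span} and a union bound over the cells modulo $P\Z^n$, there is a choice with the following property: for every cell $Q$ and every $w\ne0$, some $y\in L$ sees $Q$ with a sign $\varepsilon$ such that $\varepsilon\cdot w>0$. Fix such a choice, and put $D=L\times\Z$. Its density is at most
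\[
\frac T{P^n}\le\frac{2\lambda+1}{b}\le\frac{16n\ln(105n^2)+1}{b}\le\frac{d(32\ln d+75)}b.
\]

It remains to check that $D$ is a code. Let $y\in L$ and $\|u-y\|\le r$. The ball of radius $r$ about $(u,t)\in\Z^n\times\Z$ meets the line $\{y\}\times\Z$ in the interval with center $t$ and radius $r-\|u-y\|$. Every $u$ has such a $y$. So every ball contains a codeword, and two vertices that differ only in the last coordinate are distinguished. Now consider $(u,t)$ and $(u',t')$ with $u\ne u'$. Choose $y\in L$ that sees the cell of $u$ with a sign $\varepsilon$ such that $\varepsilon\cdot(u'-u)>0$. Then
\[
\|u'-y\|\ge\varepsilon\cdot(u'-y)=\|u-y\|+\varepsilon\cdot(u'-u)>\|u-y\|.
\]
Hence the ball about $(u',t')$ contains fewer points of $\{y\}\times\Z$ than the ball about $(u,t)$ does.
\end{proof}

\begin{claim}
For $d\ge2$ and $r\ge d^2$, we have $\sigma_{r,1}(\Z^d)\ge\sqrt d/(35\,b)$.
\end{claim}

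\begin{proof}
Let $D$ be a code, let $z\in\Z^d$, and let $v$ be uniform on $\{0,1\}^d$. The indicators of the events $\|x-(z+v)\|\le r$, for $x\in D$, determine $v$. By subadditivity of entropy,
\[
d\le\sum_{x\in D}\eta(x-z).
\]
Sum this over $z\in[-N,N]^d$. Only codewords within a bounded distance of this cube contribute, and by Lemma \ref{entropy} each contributes at most $35b\sqrt d$. Divide by $(2N+1)^d$ and let $N\to\infty$.
\end{proof}

\section{Deferred Proofs}\label{deferred}

\begin{proof}[Proof of Lemma \ref{box}]
By (P1), membership of $x$ in $S_t$ is decided by the residue of $x$ modulo a fixed integer $N$ and by $M$ inequalities $a_j\cdot x\le\beta_j(t)$. The vectors $a_1,\dots,a_M\in\Z^d$ do not depend on $t$. Put $Q=dN$. Group the points of $S_t$ by their residue modulo $Q$ and by the set of inequalities that they satisfy. Let $A$ be a largest group, so that $|A|\ge|S_t|/(2^MQ^d)$. There are real intervals $I_j$, possibly unbounded, and a point $x\in A$ such that
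\begin{equation}\label{piece}
A=\{y\in x+Q\Z^d:\ a_j\cdot y\in I_j\text{ for all }j\}\subseteq\{y\in x+N\Z^d:\ a_j\cdot y\in I_j\text{ for all }j\}\subseteq S_t.
\end{equation}

For each $\varepsilon\in\{-1,1\}^M$, the set $K_\varepsilon=\{z\in\Z^d:\varepsilon_j\,a_j\cdot z\ge0\text{ for all }j\}$ is a finitely generated monoid, by Gordan's lemma, and generators can be computed \cite{Sch}. Let $\cG$ be the union of finite sets of nonzero generators for these monoids. The monoids cover $\Z^d$, so $\cG$ spans $\R^d$. Let $\cB$ consist of the frames $(Ng_1,\dots,Ng_d)$ with all $g_i\in\cG$. Neither $\cG$ nor $\cB$ depends on $t$.

For $g\in\cG$, let $L_g$ be the largest integer $n\ge0$ such that $A$ contains two points differing by $nQg$. This is finite because $S_t$ is finite. Let $y\in A$. The vector $(y-x)/Q$ lies in some $K_\varepsilon$, so it equals $\sum_gn_gg$, with integers $n_g\ge0$ and generators $g$ of that monoid. For each $j$, the numbers $a_j\cdot g$ in this sum are all nonnegative or all nonpositive. Hence $a_j\cdot(x+n_gQg)$ lies between $a_j\cdot x$ and $a_j\cdot y$. By \eqref{piece} we have $x+n_gQg\in A$, and so $n_g\le L_g$. Thus
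\begin{equation}\label{zonotope}
|A|\le\Bigl|\Bigl\{\sum_{g\in\cG}n_gg:\ n_g\in\Z,\ 0\le n_g\le L_g\Bigr\}\Bigr|.
\end{equation}

Go through $\cG$ in order of nonincreasing $L_g$, keeping each vector that is independent of those already kept. This yields a basis $g_1,\dots,g_d$ of $\R^d$; write $L_i=L_{g_i}$. Every $g\in\cG$ is a linear combination of those $g_i$ with $L_i\ge L_g$. The coefficients come from a finite set of rationals that depends only on $\cG$. In this basis, therefore, the $i$th coordinate of a point in \eqref{zonotope} has bounded denominator and absolute value $O(L_i)$. It follows that
\[
|A|\le C\prod_{i=1}^d(L_i+1),
\]
where $C$ depends only on $\cG$.

Finally, choose $x_i\in A$ with $x_i+L_iQg_i\in A$, and let $x_0=(x_1+\dots+x_d)/d$. Each $x_i$ lies in $x+dN\Z^d$, so $x_0\in x+N\Z^d$. For integers $0\le h_i\le L_i$, the point
\[
x_0+\sum_ih_iNg_i=\frac1d\sum_i(x_i+h_iQg_i)
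\]
lies in $x+N\Z^d$ and in the convex hull of $A$. By \eqref{piece}, it lies in $S_t$. These points form a $\cB$-box with $\prod_i(L_i+1)\ge|S_t|/(2^MQ^dC)$ points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{halton}]
Let $p_1,\dots,p_d$ be the first $d$ primes, and put $C_d=4^dp_1\cdots p_d+1$. If $V\le1$, take $H_V=\Z^d$. Otherwise let $N=\lceil V\rceil$ and $T=\lceil(C_d-1)N^d/V\rceil$. For an integer $h=\sum_jh_jp^j\ge0$ written in base $p$, let $\phi_p(h)=\sum_jh_jp^{-j-1}\in[0,1)$. Define
\[
H_V=\bigl\{\bigl(\lfloor N\phi_{p_1}(h)\rfloor,\dots,\lfloor N\phi_{p_d}(h)\rfloor\bigr):0\le h<T\bigr\}+N\Z^d.
\]
Its density is at most $T/N^d\le C_d/V$.

Consider a standard box with corner $(y_1,\dots,y_d)$ and sides $s_i$, where $\prod_is_i\ge V$. Shortening to $N$ any side that exceeds $N$ preserves this inequality, so we may assume that all $s_i\le N$. The real interval $[y_i,y_i+s_i)$ has a half-open subinterval of length at least $s_i/2$ that lies in one translate of $[0,N)$ by a multiple of $N$. By periodicity, we may take that translate to be $[0,N)$ itself.

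Let $\alpha_i$ be the least integer with $Np_i^{-\alpha_i}\le s_i/4$. Then the subinterval contains an interval
\[
J_i=\bigl[Nk_ip_i^{-\alpha_i},\ N(k_i+1)p_i^{-\alpha_i}\bigr)
\]
with $k_i$ an integer, and $p_i^{\alpha_i}<4p_iN/s_i$. The condition $N\phi_{p_i}(h)\in J_i$ says that $h$ lies in a certain residue class modulo $p_i^{\alpha_i}$. By the Chinese remainder theorem, all $d$ conditions hold for some $h$ with
\[
0\le h<\prod_ip_i^{\alpha_i}<\frac{(C_d-1)N^d}{V}\le T.
\]
The corresponding point of $H_V$ lies in the box.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expose}]
The polytope $\{t\in[-1,1]^d:t\cdot w\le0\text{ for all }w\in W\}$ contains $0$. Let $t$ be one of its vertices. In case (a), the separation theorem gives a point of the polytope at which the inequalities are strict. In that case we choose the vertex so that $t\cdot w<0$ for at least one $w$.

Let $Z_0=\{i:|t_i|<1\}$. Partition $\{w\in W:t\cdot w=0\}$ into the set $W_0$ of vectors that vanish on $Z_0$ and the set $W_1$ of the remaining vectors. Since $t$ is a vertex, the restrictions to $Z_0$ of the members of $W_1$ span $\R^{Z_0}$. Hence $|Z_0|\le|W_1|$, and the inequality is strict if these restrictions are linearly dependent.

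Each $w\in W_0$ is nonzero and satisfies $\sum_{i\notin Z_0}t_iw_i=0$. So there is an index $i=i(w)\notin Z_0$ with $t_iw_i>0$. Put $Z=Z_0\cup\{i(w):w\in W_0\}$, and let $\varepsilon_i=t_i$ for $i\notin Z$. For every $w\in W$,
\[
\sum_{i\in Z}|w_i|-\sum_{i\notin Z}\varepsilon_iw_i=\sum_{i\in Z}\bigl(|w_i|+t_iw_i\bigr)-t\cdot w.
\]
Each term on the right is nonnegative, and at least one is positive. Indeed, if $w\in W_0$, the term with $i=i(w)$ is positive. If $w\in W_1$, any term with $i\in Z_0$ and $w_i\neq0$ is positive. Otherwise $-t\cdot w>0$. So $Z$ exposes $W$, and $|Z|\le|W_1|+|W_0|\le|W|$.

In case (a) we have $W_0\cup W_1\ne W$, which saves one coordinate. In case (b), write $w^*=\sum_{w\ne w^*}\mu_ww$ with all $\mu_w\ge0$. We may assume that $W_0\cup W_1=W$ and that the restrictions of the members of $W_1$ to $Z_0$ are independent, since otherwise a coordinate has already been saved. Restricting the relation to $Z_0$ then shows that $w^*\in W_0$ and that $\mu_w=0$ for all $w\in W_1$. For $i=i(w^*)$ we have $t_iw^*_i>0$, so some other $w\in W_0$ also has $t_iw_i>0$. Taking $i(w)=i(w^*)$ saves one coordinate.
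\end{proof}

\begin{proof}[Proof of Lemma \ref{span}]
For each linearly independent list of fewer than $n$ vectors in $\{-1,1\}^n$, including the empty list, fix a nonzero vector orthogonal to it. Suppose that the cone $\{w:\xi_j\cdot w\le0\text{ for all }j\}$ is not $\{0\}$. Then it contains the vector fixed for some list $(\xi_j)_{j\in J}$, or its negative. To see this, suppose first that the $\xi_j$ do not span $\R^n$, and let the list be a basis of their span. If they do span $\R^n$, then the cone is pointed, and we take $n-1$ independent vectors $\xi_j$ that are orthogonal to an extreme ray.

For a fixed $w\ne0$ and a uniform sign vector $\varepsilon$, we have $\varepsilon\cdot w=0$ with probability at most $1/2$. By symmetry, $\varepsilon\cdot w>0$ with probability at least $1/4$. Given a set $J$ of size $k$, the vectors indexed by $J$ are all nonzero with probability $\theta^k$, and the other vectors are independent of them. With $\lambda=T\theta$, the probability in question is therefore at most
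\[
2\sum_{k<n}\binom Tk\theta^k\Bigl(1-\frac\theta4\Bigr)^{T-k}
\le2e^{n/4}e^{-\lambda/4}\sum_{k<n}\frac{\lambda^k}{k!}
\le2e^{n/4}e^{-\lambda/4}\,8^ne^{\lambda/8}<21^ne^{-\lambda/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{entropy}]
If $x$ is at distance $j$ from the set $\{0,1\}^d$, then $\|x-v\|$ is distributed as $j+B$, where $B$ is binomial with parameters $d$ and $1/2$. There are $2^d\binom{j+d-1}{d-1}$ such points $x$. Let $\eta_i$ be the entropy of the indicator of $B\le i$, and let $\beta_i=\binom{r-i+d-1}{d-1}$. Taking $i=r-j$, we get
\begin{equation}\label{entsum}
\sum_x\eta(x)=2^d\sum_{i=0}^{d-1}\beta_i\eta_i\le2^d\beta_0\sum_{i=0}^{d-1}\eta_i.
\end{equation}

The number $b$ is the coefficient of $z^r$ in $(1+z)^{d-1}/(1-z)^d$. Hence $b=\sum_i\binom{d-1}{i}\beta_i\ge2^{d-1}\beta_{d-1}$. Since $r\ge d^2$,
\[
\frac{\beta_0}{\beta_{d-1}}\le\Bigl(1+\frac{d-1}{r-d+2}\Bigr)^{d-1}\le e.
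\]
Therefore $2^d\beta_0\le2eb$.

An indicator of probability $p$ has entropy at most $2\sqrt p$. For $i<d/2$, Hoeffding's inequality thus gives $\eta_i\le2\exp(-(d/2-i)^2/d)$. Also $\eta_i=\eta_{d-1-i}$. Comparing the sum with an integral, we obtain
\[
\sum_{i=0}^{d-1}\eta_i\le4\Bigl(1+\frac{\sqrt{\pi d}}2\Bigr)\le6.4\sqrt d.
\]
Since $2e\cdot6.4<35$, the lemma follows from \eqref{entsum}.
\end{proof}

\end{document}
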